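\documentclass[abstract=true, DIV=14]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title{Simpler and faster polynomial-space algorithms for poset problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the \emph{linear extensions} of an $n$-element poset can be counted deterministically in polynomial space and time $\fO^*((4/\sqrt3)^n)\subseteq\fO(2.310^n)$. This strengthens the recent $\fO^*((2\sqrt2)^n)$ bound of Kozma and Tan, and the proof needs neither inclusion-exclusion nor chain partitions. We cut the poset into two halves in all possible ways, and run the classical divide and conquer on each half, leaving out the maximal elements of the lower half and the minimal elements of the upper half. A product formula accounts for the omitted elements, and a single double-counting identity gives the running time. The same argument computes the \emph{jump number} within the same bounds.
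\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{linear extension} of a finite partially ordered set (poset) $\cP=(X,\prec)$ is an ordering of $X$ that puts $x$ before $y$ whenever $x\prec y$. The problem \#LE asks for the number $e(\cP)$ of such orderings. Brightwell and Winkler~\cite{BW91} proved it \#P-complete; for background, see the survey of Chan and Pak~\cite{CP23}.

For $n=|X|$, dynamic programming in the style of Bellman~\cite{Bel62} and Held and Karp~\cite{HK62} solves \#LE in time and space $\fO^*(2^n)$.\footnote{Throughout, $\fO^*$ suppresses polynomial factors in $n$, also when we work on a subposet. All algorithms are deterministic.} Kozma~\cite{Koz20} lowered the base for two-dimensional posets, and Oka~\cite{Oka26} reached $\fO(1.791^n)$ for all posets, still with exponential space. In polynomial space, the best bound was for a long time $\fO^*(4^n)$, given by the divide and conquer of Savitch~\cite{Sav70} and Gurevich and Shelah~\cite{GS87}.

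Kozma and Tan~\cite[Theorem~1.1]{KT26} recently improved this to $\fO^*((2\sqrt2)^n)\subseteq\fO(2.829^n)$. They keep a maximum antichain out of the recursion. Its elements can be constrained from both sides, which they handle by inclusion-exclusion and by passing vectors of signed counts through the recursion. The running time then follows from Dilworth's theorem and a system of chain weights, tracked over all recursive levels. They also announce a more involved $\fO(2.7693^n)$ algorithm, without a full description. We obtain a better bound with none of these tools.

\begin{theorem}\label{thm:count}
There is an algorithm that, given an $n$-element poset $\cP$, computes $e(\cP)$ using polynomial space and time $\fO^*((4/\sqrt3)^n)\subseteq\fO(2.310^n)$.
\end{theorem}

The idea is to \emph{split first and choose the antichain afterwards}. Once the poset is cut in two, each half has an antichain that is constrained from one side only: the maximal elements of the lower half, and the minimal elements of the upper half. These can be left out of the recursion at no cost. A half is therefore expensive only if its antichain is small. But the antichain determines the cut, so expensive halves are rare.

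The ingredients are known. Leaving an antichain out of the recursion, and the observation that one-sided constraints are the easy case, come from Kozma and Tan~\cite[\S\,3]{KT26}. Our product formula is an instance of the hook-length formula for forests~\cite[\S\,5.1.4]{Knu98}, and is essentially their Lemma~3.2. The identity in our analysis is a special case of an identity for convex geometries; see Ardila and Maneva~\cite[Theorem~3.1]{AM09}, who also discuss its earlier forms. Our contribution is to let the antichain depend on the cut, and to see that this identity then bounds the total work. We prove everything we use, including the classical recursion.

\paragraph{The jump number problem.}
Two consecutive elements $x,y$ of a linear extension form a \emph{bump} if $x\prec y$, and a \emph{jump} if not. The \emph{jump number} of $\cP$ is the fewest jumps that a linear extension can have. It is NP-hard to compute~\cite{Pul81}, and the known algorithms with base below $2$ use exponential space~\cite{KK13,Koz20}. Kozma and Tan~\cite[Theorem~1.2]{KT26} gave a polynomial-space algorithm with running time $\fO^*((2\sqrt2)^n)$, and left open whether this base can be lowered. Our method shows that it can.

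\begin{theorem}\label{thm:jump}
There is an algorithm that, given an $n$-element poset, finds a linear extension with the fewest jumps using polynomial space and time $\fO^*((4/\sqrt3)^n)$.
\end{theorem}

\section{Preliminaries and the classical recursion}\label{sec:prelim}

We regard every $Y\subseteq X$ as a poset with the induced order, and write $\min Y$ and $\max Y$ for its sets of minimal and maximal elements. A set $I\subseteq X$ is an \emph{ideal} if $x\prec y\in I$ implies $x\in I$, and a \emph{filter} is the complement of an ideal. An ordering is a linear extension exactly if all its prefixes are ideals. The \emph{dual} of a poset is obtained by reversing all relations. This exchanges ideals with filters and $\min$ with $\max$, and reverses each linear extension.

\paragraph{Balanced splitting.}
Call an ideal $I$ \emph{balanced} if $|I|=\lfloor n/2\rfloor$. The linear extensions of $\cP$ that begin with the elements of $I$ are the concatenations of a linear extension of $I$ with one of $X\setminus I$. Hence
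\begin{equation}\label{eq:split}
  e(\cP)=\sum_{I\text{ balanced ideal}} e(I)\cdot e(X\setminus I).
\end{equation}

We also need the algorithm of~\cite{Sav70,GS87} in its standard weighted form (see, e.g.,~\cite{KP10,BFK12}). For an ordering $(v_1,\dots,v_k)$ of a set, we always write $J_i=\{v_1,\dots,v_i\}$. The weights below may lie in any semiring, not necessarily commutative; for Theorem~\ref{thm:count} they are rational numbers.

\begin{lemma}\label{lem:classic}
Let $C\subseteq X$ have $k$ elements, and let a weight $f(J,v)$ be defined for all $v\in J\subseteq C$. The sum
\[
  Z=\sum_{(v_1,\dots,v_k)} f(J_1,v_1)\cdots f(J_k,v_k),
\]
taken over all orderings of $C$, can be computed with $\fO^*(4^k)$ evaluations of $f$, additions and multiplications, storing $\fO(\log n)$ sets and values at a time.
\end{lemma}

\begin{proof}
If $k=0$, then $Z=1$. Otherwise, for disjoint $A,R\subseteq C$ with $r=|R|\ge1$, let $Z(A,R)$ be the sum of $\prod_{i=1}^r f(A\cup\{y_1,\dots,y_i\},y_i)$ over all orderings $(y_1,\dots,y_r)$ of $R$. Then $Z=Z(\emptyset,C)$ and $Z(A,\{y\})=f(A\cup\{y\},y)$. For $r\ge2$, grouping the orderings by their first half gives
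\[
  Z(A,R)=\sum_{K\subseteq R,\ |K|=\lfloor r/2\rfloor} Z(A,K)\cdot Z(A\cup K,R\setminus K).
\]
We evaluate this recursively, one term at a time. A call at depth $j$ has $r\le\lceil k/2^j\rceil$, so it makes at most $2^{r+1}\le4\cdot2^{k/2^j}$ further calls, and the depth is at most $d=\lceil\log_2k\rceil$. Each level thus has at most $4^d\cdot2^{k+k/2+k/4+\cdots}\le4k^2\cdot4^k$ calls.
\end{proof}

\section{Excluding the minimal elements}\label{sec:exclude}

Fix $Y\subseteq X$, call $C=Y\setminus\min Y$ its \emph{core}, and let $k=|C|$. We express $e(Y)$ as a sum over orderings of the core alone. For $J\subseteq C$, let
\[
  H(J)=\{x\in Y\mid x\preceq y\text{ for some }y\in J\}.
\]

\begin{lemma}\label{lem:hook}
With the sum taken over all linear extensions $\sigma=(v_1,\dots,v_k)$ of $C$,
\[
  e(Y)=|Y|!\,\sum_{\sigma}\ \prod_{i=1}^k\frac1{|H(J_i)|}.
\]
\end{lemma}

\begin{proof}
Fix $\sigma$ and write $H_i=H(J_i)$. Let $\pi$ be a uniformly random ordering of $Y$, and let $E_i$ be the event that $v_i$ comes last in $\pi$ among the elements of $H_i$.

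We claim that $\pi$ is a linear extension of $Y$ that induces $\sigma$ on $C$ if and only if $E_1,\dots,E_k$ all hold. In such an extension, every element of $H_i$ comes no later than some $v_j$ with $j\le i$, and hence no later than $v_i$. Conversely, suppose that all $E_i$ hold. Then $\pi$ induces $\sigma$, since $v_{i-1}\in H_i$ for $i\ge2$. Moreover, if $x\prec y$ in $Y$, then $y$ is not minimal, so $y=v_i$ for some $i$. Then $x\in H_i$, and $x$ comes before $y$.

As $\sigma$ is a linear extension, we have $H_1\subseteq\dots\subseteq H_{i-1}\subseteq H_i\setminus\{v_i\}$. So $E_1,\dots,E_{i-1}$ depend only on the relative order of $H_i\setminus\{v_i\}$. Given that order, each of the $|H_i|$ positions of $v_i$ within it is equally likely. Thus $\Pr[E_i\mid E_1,\dots,E_{i-1}]=1/|H_i|$, and exactly $|Y|!/\prod_i|H_i|$ linear extensions of $Y$ induce $\sigma$. Summing over $\sigma$ finishes the proof.
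\end{proof}

\begin{lemma}\label{lem:half}
In polynomial space, $e(Y)$ can be computed in time $\fO^*(4^{|Y\setminus\min Y|})$, and also in time $\fO^*(4^{|Y\setminus\max Y|})$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:classic} to the core, with $f(J,v)=1/|H(J)|$ if $J$ is an ideal of $C$, and $f(J,v)=0$ otherwise. By Lemma~\ref{lem:hook}, $e(Y)=|Y|!\cdot Z$. Every intermediate value is an integer multiple of $(n!)^{-k}$ between $0$ and $k!$, so it has polynomially many bits. For the second bound, do the same in the dual poset.
\end{proof}

\paragraph{The algorithm.}
We evaluate~\eqref{eq:split}, using one bound of Lemma~\ref{lem:half} for the lower half and the other for the upper half. The result is Algorithm~\ref{alg:count}. It is correct by~\eqref{eq:split}, and it uses polynomial space, since the sets $I$ are handled one after another.

\begin{algorithm}[h]
\caption{Counting linear extensions}\label{alg:count}
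\begin{algorithmic}[1]
\Function{Count}{$\cP$}
  \State $\mathit{total}\gets0$
  \For{each $I\subseteq X$ with $|I|=\lfloor n/2\rfloor$}
    \If{$I$ is an ideal}
      \State $F\gets X\setminus I$
      \State $a\gets e(I)$ \Comment{Lemma~\ref{lem:half}, excluding $\max I$}
      \State $b\gets e(F)$ \Comment{Lemma~\ref{lem:half}, excluding $\min F$}
      \State $\mathit{total}\gets\mathit{total}+a\cdot b$
    \EndIf
  \EndFor
  \State \Return $\mathit{total}$
\EndFunction
\end{algorithmic}
\end{algorithm}

\section{Running time analysis}\label{sec:time}

A single half may still cost about $4^{n/2}$. The next identity bounds the cost of all halves together.

\begin{lemma}\label{lem:identity}
With the sum taken over all ideals $I$ of $\cP$,
\[
  \sum_{I}4^{|I\setminus\max I|}\cdot3^{\,n-|I|}=4^n.
\]
\end{lemma}

\begin{proof}
Color $X$ with four colors, one of which is red. To each of the $4^n$ colorings, assign the smallest ideal that contains all red elements. A coloring is assigned to $I$ exactly if all elements of $\max I$ are red and no element outside $I$ is red. This leaves four choices for each element of $I\setminus\max I$, and three for each element of $X\setminus I$.
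\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Listing and testing the sets $I$ in Algorithm~\ref{alg:count} takes time $\fO^*(2^n)$. By Lemma~\ref{lem:half}, the remaining time is $\fO^*(W)$, where
\[
  W=\sum_{I\text{ balanced ideal}}\Big(4^{|I\setminus\max I|}+4^{|F\setminus\min F|}\Big),\qquad F=X\setminus I.
\]
Both $n-|I|$ and $n-|F|$ are at least $\lfloor n/2\rfloor$. Lemma~\ref{lem:identity}, applied to $\cP$ for the sets $I$ and to its dual for the sets $F$, therefore gives
\begin{equation}\label{eq:work}
  W\le2\cdot\frac{4^n}{3^{\lfloor n/2\rfloor}}\le2\sqrt3\cdot\Big(\frac4{\sqrt3}\Big)^n.
\end{equation}
Since $2<4/\sqrt3<2.310$, the theorem follows.
\end{proof}

\section{Algorithm for jump number}\label{sec:jump}

We now turn to Theorem~\ref{thm:jump}, and assume $n\ge2$. The bumps and jumps of a linear extension add up to $n-1$, so we maximize the number of bumps. For $u\in\min Y$, let $b^+(Y,u)$ be the largest number of bumps in a linear extension of $Y$ that starts with $u$. For $u\in\max Y$, define $b^-(Y,u)$ likewise, for extensions that end with $u$. Cutting as in~\eqref{eq:split}, the largest number of bumps for $\cP$ is
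\begin{equation}\label{eq:jsplit}
  \max_{I,\,u,\,u'}\ \Big(b^-(I,u)+[u\prec u']+b^+(X\setminus I,u')\Big).
\end{equation}
Here $I$ ranges over balanced ideals, $u\in\max I$, $u'\in\min(X\setminus I)$, and $[u\prec u']$ is $1$ if $u\prec u'$ and $0$ otherwise.

It remains to replace Lemma~\ref{lem:hook}. As in~\cite[\S\,5.1]{KT26}, we use that an excluded element can form a bump only with the first core element above it. Fix $Y$ with core $C$, fix $u\in\min Y$, and let $M=(\min Y)\setminus\{u\}$. For $v\in J\subseteq C$ and $p\in C\cup\{u\}$, set $g(J,p,v)=1$ if $p\prec v$, or if $v$ is the only element of $J$ above some $x\in M$. Otherwise set $g(J,p,v)=0$.

\begin{lemma}\label{lem:bump}
With $v_0=u$, and the maximum taken over all linear extensions $\sigma=(v_1,\dots,v_k)$ of $C$,
\[
  b^+(Y,u)=\max_\sigma\ \sum_{i=1}^k g(J_i,v_{i-1},v_i).
\]
\end{lemma}

\begin{proof}
Consider a linear extension of $Y$ that starts with $u$ and induces $\sigma$ on $C$. The second element of a bump is not minimal, so each bump ends at some $v_i$, and distinct bumps have distinct $i$. The first element of this bump is either $v_{i-1}$ or some $x\in M$. In the latter case $x$ comes after $v_1,\dots,v_{i-1}$, so none of these is above $x$. In both cases $g(J_i,v_{i-1},v_i)=1$.

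Conversely, given $\sigma$, start from $(v_0,v_1,\dots,v_k)$. Insert each $x\in M$ between $v_{i-1}$ and $v_i$, where $i\ge1$ is the least index with $x\prec v_i$, or at the end if there is no such index. This is a linear extension of $Y$ that starts with $u$. Suppose that $g(J_i,v_{i-1},v_i)=1$. If something was inserted between $v_{i-1}$ and $v_i$, then the element just before $v_i$ is below it. If not, then $v_{i-1}\prec v_i$ by the definition of $g$. Either way, a bump ends at $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Apply Lemma~\ref{lem:classic} to the core of $Y$, over the semiring of $(\max,+)$-matrices with rows and columns indexed by $C\cup\{u\}$. If $J$ is an ideal of $C$, let $f(J,v)$ have the entry $g(J,p,v)$ in position $(p,v)$, for every $p$. All other entries of all weights are $-\infty$. If an ordering of $C$ is a linear extension, then row $u$ of its product has exactly one finite entry, namely the sum in Lemma~\ref{lem:bump}. For any other ordering, the product has no finite entry. So $b^+(Y,u)$ is the largest entry in row $u$ of $Z$.

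All finite entries are integers between $0$ and $n$. Hence $b^+(Y,u)$ is computed in polynomial space and time $\fO^*(4^{|Y\setminus\min Y|})$, and dually $b^-(Y,u)$ in time $\fO^*(4^{|Y\setminus\max Y|})$. By~\eqref{eq:work}, evaluating~\eqref{eq:jsplit} takes time $\fO^*((4/\sqrt3)^n)$. To obtain an optimal linear extension, store with each finite entry an ordering that attains it, insert the excluded elements as in the proof of Lemma~\ref{lem:bump}, and concatenate the two halves.
\end{proof}

\section{Conclusions}\label{sec:concl}

Choosing the excluded antichain after the first split gives polynomial-space algorithms with base $4/\sqrt3$, both for \#LE and for the jump number.

The estimate~\eqref{eq:work} is tight up to a polynomial factor. For $n$ divisible by $6$, put an antichain of size $n/3$ entirely below an antichain of size $2n/3$. There are $\binom{2n/3}{n/6}$ balanced ideals, each with $n/3$ non-maximal elements, and $\binom{2n/3}{n/6}\,4^{n/3}=\Theta\big((4/\sqrt3)^n/\sqrt n\big)$. A smaller base thus requires a change to the algorithm. We leave open whether either problem can be solved in time $\fO^*(2^n)$ and polynomial space.

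\end{document}
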